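\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ii}{{\rm i}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\step}[1]{\par\smallskip\noindent$\blacktriangleright$ \textbf{#1.}}

\title{Stationary Quasi-Geostrophic Shallow-Water patches by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Baroncini, Garc\'ia and Roulley on $\m$-fold doubly-connected stationary vortex patches for the quasi-geostrophic shallow-water equations. It covers both bifurcation parameters, the inner radius and the inverse Rossby radius, and both asymptotic laws. We prescribe the stream function on the boundary and work with continuous functions, so that the linearized operator is a compact perturbation of a constant matrix. On each Fourier mode it reduces to a symmetric $2\times2$ matrix whose entries decrease with the frequency and increase with the inner radius. The spectral hypotheses of the Crandall--Rabinowitz theorem are then read off from the largest eigenvalue. For a fixed inverse Rossby radius $\lambda$, the argument applies to every $\m$ with $\m\big(1-\lambda K_1(\lambda)\big)>1$.
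\end{abstract}
\tableofcontents

\section{Introduction}
We first recall the model and the earlier work, then state the theorem and outline its proof.

\subsection{Context and main result}
The Quasi-Geostrophic Shallow-Water equations describe large-scale flows in the atmosphere and the oceans. The potential vorticity $q$ obeys
\begin{equation}\tag*{$(QGSW)_\lambda$}
\partial_tq+u\cdot\nabla q=0,\qquad u=\nabla^\perp(\Delta-\lambda^2)^{-1}q\qquad\textnormal{in }\mathbb{R}_+\times\mathbb{R}^2,
\end{equation}
where $\lambda>0$ is the inverse Rossby radius and $\nabla^\perp\triangleq(-\partial_{x_2},\partial_{x_1})$. We identify $\mathbb{R}^2$ with $\mathbb{C}$ and write $I_n,K_n$ for the modified Bessel functions. A vortex patch $q=\mathbf{1}_D$, with $D$ bounded, has velocity
$$u=-\nabla^\perp\psi_D,\qquad\psi_D(x)\triangleq\frac1{2\pi}\int_DK_0\big(\lambda|x-y|\big)\,dy.$$
If $\partial D$ is of class $C^1$ and $\psi_D$ is constant on each of its components, then $u$ is tangent to $\partial D$ and the patch is stationary. The basic examples are the annuli
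$$\mathbb{A}_b\triangleq\{z\in\mathbb{C}\ :\ b<|z|<1\},\qquad b\in(0,1).$$

For the Euler equations, which correspond to $\lambda=0$, uniformly rotating patches bifurcate from the disc \cite{B82,HMV13} and from annuli \cite{HHMV16}. Stationary patches, however, are radial up to a translation \cite{GPSY21}. This rigidity fails for the generalized surface quasi-geostrophic equations. There G\'omez-Serrano \cite{G19} obtained non-radial stationary patches with any symmetry $\m\geqslant2$, by taking the inner radius of the annulus as the bifurcation parameter.

For $(QGSW)_\lambda$, rotating patches were constructed near the disc by Dritschel, Hmidi \& Renault \cite{DHR19} and near annuli by Roulley \cite{R23}. Hmidi, Xue \& Xue \cite{HXX26} extended the annular construction to completely monotone kernels. The stationary problem was solved by Baroncini, Garc\'ia \& Roulley \cite[Thm. 1.1]{BGR26}. Our purpose is to give a simpler proof of their theorem.

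Let $\p$ be one of the parameters $\lambda,b$, the other being fixed. By an \emph{$\m$-fold $\p$-branch} at $(\lambda,b)$ we mean a family $\big(\p(s),D(s)\big)_{|s|<s_0}$ with the following properties.
\begin{enumerate}[label=\textbullet,itemsep=0pt]
\item The function $s\mapsto\p(s)$ is continuous, $\p(0)$ is the given value of $\p$, and $D(0)=\mathbb{A}_b$.
\item Each $D(s)$ is a doubly-connected stationary patch, invariant under the dihedral group of the regular $\m$-gon. If $\p=\lambda$, it is stationary for $(QGSW)_{\lambda(s)}$.
\item The boundary of $D(s)$ consists of two polar graphs, which depend continuously on $s$ in $C^{1+\alpha}$ for every $\alpha\in(0,1)$. For $s\neq0$, neither of them is a circle.
\end{enumerate}

\begin{theo}\label{thm:main}\textbf{(Stationary doubly-connected patches)}
\begin{enumerate}[label=(\roman*)]
\item Let $\lambda>0$ and let $N(\lambda)\geqslant2$ be the least integer larger than $\big(1-\lambda K_1(\lambda)\big)^{-1}$. There is a strictly increasing sequence $(b_{\m,\lambda})_{\m\geqslant N(\lambda)}$ in $(0,1)$ such that an $\m$-fold $b$-branch exists at each point $(\lambda,b_{\m,\lambda})$. This sequence tends to $1$ and, for some $\beta(\lambda)>0$,
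$$1-b_{\m,\lambda}\underset{\m\to\infty}{\sim}\frac{\beta(\lambda)}{\m}\cdot$$
\item Let $b\in(0,1)$ and $\lambda_{\max}>0$. There are an integer $N=N(b,\lambda_{\max})$ and a strictly decreasing sequence $(\lambda_{\m,b})_{\m\geqslant N}$ in $(0,\lambda_{\max})$ such that an $\m$-fold $\lambda$-branch and an $\m$-fold $b$-branch exist at each point $(\lambda_{\m,b},b)$. This sequence tends to $0$ and
$$\lambda_{\m,b}\underset{\m\to\infty}{\sim}\frac{2}{\sqrt{(1-b^2)\,\m\log\m}}\cdot$$
\end{enumerate}
\end{theo}

\begin{rem}
\begin{enumerate}
\item In \cite{BGR26} the threshold $N(\lambda)$ is not explicit. The value above is optimal for the linearized problem, see Remark \ref{rem:unique}.
\item In $(ii)$, the $\lambda$-branch is the one constructed in \cite{BGR26}. Along the $b$-branch, all the patches solve the single equation $(QGSW)_{\lambda_{\m,b}}$.
\item The paper \cite{BGR26} also contains a rigidity theorem for simply-connected patches. It is independent of the above and is not considered here.
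\end{enumerate}
\end{rem}

\subsection{Ideas of the proof}
The proof in \cite{BGR26} uses the contour dynamics equation in H\"older spaces and follows the zeros of the determinant of a $2\times2$ matrix. This determinant has a double zero at $b=1$, which the relevant root approaches as $\m\to\infty$. Separating the two requires three derivatives of the determinant and a second-order expansion of the root. Simplicity and transversality are then checked by two further computations. We proceed differently on two points.

\medskip\noindent$\diamond$ \textit{The functional.} We solve the equation ``$\psi_D$ is constant on each boundary curve'' without differentiating it along the curves. No derivative of the unknown appears and all kernels are integrable, so the uniform norm suffices. One regularization of the kernel gives both the differentiability of the functional and the Fredholm property. The boundaries are regular level curves of $\psi_D$, and hence are automatically of class $C^{1+\alpha}$.

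\medskip\noindent$\diamond$ \textit{The spectrum.} We follow the largest eigenvalue $\sigma_n$ of a symmetric matrix $H_n$ instead of the determinant. Its eigenvector is positive, so $\sigma_n$ inherits any monotonicity shared by the entries of $H_n$. Writing $K_0$ as an integral of heat kernels, we find
$$\sigma_{n+1}<\sigma_n\qquad\textnormal{and}\qquad\partial_b\sigma_n>0\qquad\textnormal{for all }n,\lambda,b.$$
The first inequality excludes resonances and orders the bifurcation points. The second is the transversality condition in $b$. The two asymptotic laws, and the transversality in $\lambda$, then need only leading-order limits.

\medskip
Several ingredients have precedents. The choice of parameters comes from \cite{G19,BGR26}, and \cite{G19} already uses monotonicity in $b$, for a quotient of hypergeometric functions. Up to a diagonal factor, $H_n$ is the matrix computed in \cite{R23}. The decay of its entries in $n$ is known, see \cite{DHR19,HXX26}. The stream function formulation is classical, see for instance \cite{HMW20,LWZ19}, and its differentiated polar form is used in \cite{HXX26}. Following a largest eigenvalue is the Perron--Frobenius method, which Garc\'ia, Hmidi \& Mateu \cite{GHM22} applied to three-dimensional quasi-geostrophic patches. We use no result of these papers. Besides standard analysis, the proof relies only on the Bessel formulas of Appendix \ref{app:Bessel} and the Crandall--Rabinowitz theorem, stated in Appendix \ref{app:CR}.

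\section{Bifurcation analysis}
We reduce the construction of a branch to finding a simple zero of one scalar function, and then locate these zeros for each choice of parameter. Throughout, $\m\geqslant2$, the letter $\p$ stands for $\lambda$ or $b$, and for $n\geqslant1$ we set
$$\Lambda_n(\lambda,b)\triangleq I_n(\lambda b)K_n(\lambda),\qquad P_n(x)\triangleq\Lambda_n(x,1),\qquad\Omega_n\triangleq P_1-P_n.$$

\subsection{Functional analysis}
\subsubsection{Function space and functional}
Let $X_\m$ be the space of continuous maps $f=(f_1,f_2):\mathbb{R}\to\mathbb{R}^2$ which are even, $\frac{2\pi}{\m}$-periodic and of zero mean, with the norm $\max_j\|f_j\|_{L^\infty}$. Such a map is determined by its coefficients
$$\widehat f(n)\triangleq\frac1\pi\int_0^{2\pi}f(\theta)\cos(n\theta)\,d\theta\in\mathbb{R}^2,\qquad n\in\m\mathbb{N}^*.$$
Let $V_\m$ be the open ball of radius $\frac12$ centered at $0$ in $X_\m$. To $f\in V_\m$ we associate the doubly-connected domain
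$$D\triangleq\big\{b^te^{\ii\theta}\ :\ t_1(\theta)<t<t_2(\theta)\big\},\qquad t_1\triangleq-f_1,\qquad t_2\triangleq1+f_2.$$
For $f=0$ this is $\mathbb{A}_b$. The values of $\psi_D$ on the outer curve ($j=1$) and on the inner curve ($j=2$) are
\begin{equation}\label{Psi}
\Psi_j(\theta)\triangleq\psi_D\big(b^{t_j(\theta)}e^{\ii\theta}\big)=\int_0^{2\pi}\!\!\int_{t_1(\eta)}^{t_2(\eta)}k\big(t_j(\theta),\theta,\tau,\eta\big)\,d\tau\,d\eta,
\end{equation}
where
$$k(t,\theta,\tau,\eta)\triangleq\frac{|\log b|}{2\pi}\,b^{2\tau}K_0(|Z|),\qquad Z\triangleq\lambda\big(b^te^{\ii\theta}-b^\tau e^{\ii\eta}\big).$$
We look for zeros of
$$F(\lambda,b,f)\triangleq\Psi-\frac1{2\pi}\int_0^{2\pi}\Psi(\theta)\,d\theta,\qquad\Psi\triangleq(\Psi_1,\Psi_2).$$
Since $\psi_D$ has the symmetries of $D$, the map $F$ takes its values in $X_\m$ and $F(\lambda,b,0)=0$.

\begin{prop}\label{prop:reg}
The map $F:(0,\infty)\times(0,1)\times V_\m\to X_\m$ is of class $C^1$, and $\partial_\p\partial_fF$ exists and is continuous. Moreover,
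\begin{equation}\label{dPsi}
\partial_f\Psi_j[h](\theta)=(-1)^jh_j(\theta)\int_0^{2\pi}\!\!\int_{t_1(\eta)}^{t_2(\eta)}\partial_tk\big(t_j(\theta),\theta,\tau,\eta\big)\,d\tau\,d\eta+\sum_{i=1}^2\int_0^{2\pi}k\big(t_j(\theta),\theta,t_i(\eta),\eta\big)h_i(\eta)\,d\eta.
\end{equation}
\end{prop}

\begin{proof}
For $\varepsilon\in[0,1]$, define $k^\varepsilon$ and $\Psi^\varepsilon$ by replacing $K_0(|Z|)$ with $G_\varepsilon(Z)\triangleq K_0\big(\sqrt{|Z|^2+\varepsilon^2}\big)$. If $\varepsilon>0$, the kernel is smooth, so $\Psi^\varepsilon$ is a smooth function of $(\lambda,b,f)$ for the uniform norm. Its derivative in $f$ is \eqref{dPsi} with $k^\varepsilon$ in place of $k$. The derivatives $\partial_\p\Psi^\varepsilon$ and $\partial_\p\partial_f\Psi^\varepsilon$ are \eqref{Psi} and \eqref{dPsi} with $\partial_\p k^\varepsilon$ in place of $k$.

Let $(\lambda,b)$ range over a compact set, let $t,\tau\in[-\frac12,\frac32]$, and put $\delta\triangleq|t-\tau|+|e^{\ii\theta}-e^{\ii\eta}|$. The identity $|Z|^2=\lambda^2\big[(b^t-b^\tau)^2+b^{t+\tau}|e^{\ii\theta}-e^{\ii\eta}|^2\big]$ and the mean value theorem give
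$$|Z|\geqslant\delta/C,\qquad|\partial_\p Z|\leqslant C\delta,\qquad|\partial_tZ|+|\partial_\p\partial_tZ|\leqslant C.$$
By \eqref{B:small}, we have $|G_\varepsilon|\leqslant C|Z|^{-1/2}$, $|\nabla G_\varepsilon|\leqslant C|Z|^{-1}$ and $|\nabla^2G_\varepsilon|\leqslant C|Z|^{-2}$, uniformly in $\varepsilon$. The chain rule yields
$$|k^\varepsilon|+|\partial_\p k^\varepsilon|\leqslant C\delta^{-1/2}\leqslant C|e^{\ii\theta}-e^{\ii\eta}|^{-1/2},\qquad|\partial_tk^\varepsilon|+|\partial_\p\partial_tk^\varepsilon|\leqslant C\delta^{-1}.$$
The first bound is integrable in $\eta$ and the second in $(\tau,\eta)$. Hence, for $\kappa\leqslant1$ and $\|h\|\leqslant1$, the region $\{\delta<\kappa\}$ contributes at most $C\sqrt\kappa$ to each of the integrals above. On $\{\delta\geqslant\kappa\}$, the four kernels converge uniformly as $\varepsilon\to0$. Thus $\Psi^\varepsilon$, $\partial_\p\Psi^\varepsilon$, $\partial_f\Psi^\varepsilon$ and $\partial_\p\partial_f\Psi^\varepsilon$ converge in norm, uniformly in $f\in V_\m$ and locally uniformly in $(\lambda,b)$. The proposition follows.
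\end{proof}

\subsubsection{Linearization at annuli and Fredholm property}
By the divergence theorem, the potential of the disc $\{|x|<R\}$ has radial derivative
$$-\frac R{2\pi}\int_0^{2\pi}K_0\big(\lambda|r-Re^{\ii\eta}|\big)\cos\eta\,d\eta$$
at radius $r$. Subtract the case $R=b$ from the case $R=1$, and use \eqref{B:Fourier} and \eqref{B:der}. For the radial function $\psi\triangleq\psi_{\mathbb{A}_b}$, this gives
\begin{equation}\label{omega}
\begin{aligned}
\omega_1\triangleq-\psi'(1)&=P_1(\lambda)-b\Lambda_1(\lambda,b)=\lambda K_1(\lambda)\int_b^1rI_0(\lambda r)\,dr>0,\\
\omega_2\triangleq\frac{\psi'(b)}b&=P_1(\lambda b)-\frac{\Lambda_1(\lambda,b)}b=\frac{I_1(\lambda b)}{\lambda b}\int_{\lambda b}^\lambda rK_0(r)\,dr>0.
\end{aligned}
\end{equation}
Omitting the arguments of $\Lambda_n$, we define $E\triangleq|\log b|\diag(1,b^2)$ and
\begin{equation}\label{Hn}
H_n\triangleq\begin{pmatrix}P_n(\lambda)-\omega_1&\Lambda_n\\ \Lambda_n&P_n(\lambda b)-\omega_2\end{pmatrix}
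=\begin{pmatrix}b\Lambda_1-\Omega_n(\lambda)&\Lambda_n\\ \Lambda_n&b^{-1}\Lambda_1-\Omega_n(\lambda b)\end{pmatrix}.
\end{equation}
For comparison, the matrix $M_n$ of \cite{BGR26} is $H_n\diag(-1,b)$.

\begin{prop}\label{prop:lin}
The operator $L\triangleq\partial_fF(\lambda,b,0)$ is Fredholm of index zero on $X_\m$, and
\begin{equation}\label{symbol}
\forall\,n\in\m\mathbb{N}^*,\qquad\widehat{Lh}(n)=H_nE\,\widehat h(n).
\end{equation}
\end{prop}

\begin{proof}
The double integral in \eqref{dPsi} is the derivative of $t\mapsto\psi_D(b^te^{\ii\theta})$ at $t=t_j(\theta)$. At $f=0$, the first term of \eqref{dPsi} is therefore multiplication by the invertible matrix $-\diag(\omega_1,\omega_2)E$. The second term is a convolution with a matrix of even integrable kernels. By \eqref{B:Fourier}, it multiplies $\widehat h(n)$ by
$$|\log b|\begin{pmatrix}P_n(\lambda)&b^2\Lambda_n\\ \Lambda_n&b^2P_n(\lambda b)\end{pmatrix}.$$
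Both terms preserve $X_\m$, and \eqref{symbol} follows. By the previous proof, the convolution is the norm limit of the operators built from $k^\varepsilon$. These are compact by the Arzel\`a--Ascoli theorem. So $L$ is a compact perturbation of an isomorphism.
\end{proof}

\subsubsection{The largest eigenvalue}
Let $\sigma_n=\sigma_n(\lambda,b)$ be the largest eigenvalue of $H_n$. Since $H_n$ is symmetric and $\Lambda_n>0$, this eigenvalue is simple and has a unit eigenvector $\xi=(\xi_1,\xi_2)$ with $\xi_1,\xi_2>0$. In particular, $\sigma_n$ is smooth and
\begin{equation}\label{dsigma}
\sigma_n=\xi\cdot H_n\xi=\max_{|\zeta|=1}\zeta\cdot H_n\zeta,\qquad\partial_\p\sigma_n=\xi\cdot(\partial_\p H_n)\xi.
\end{equation}

\begin{lem}\label{lem:mono}
For all $n\geqslant2$, $\lambda>0$ and $b\in(0,1)$,
$$\sigma_{n+1}<\sigma_n,\qquad\partial_b\sigma_n>0,\qquad\partial_\lambda\sigma_n\leqslant-\xi_1^2\,\partial_\lambda\omega_1-\xi_2^2\,\partial_\lambda\omega_2.$$
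\end{lem}

\begin{proof}
By \eqref{B:int}, we have $K_0(\lambda d)=\int_0^\infty e^{-\lambda^2t-d^2/(4t)}\frac{dt}{2t}$. Insert this in \eqref{B:Fourier} and integrate in $\eta$ by means of \eqref{B:int}. We obtain the classical formula
\begin{equation}\label{heat}
\Lambda_n(\lambda,b)=\int_0^\infty e^{-\lambda^2t}\,e^{-\frac{1+b^2}{4t}}\,I_n\Big(\frac b{2t}\Big)\frac{dt}{2t},\qquad n\geqslant1,\quad b\in(0,1].
\end{equation}
Since $0<I_{n+1}<I_n$ by \eqref{B:order}, it shows that
$$\Lambda_{n+1}<\Lambda_n,\qquad\partial_\lambda\Lambda_n<0,\qquad\partial_\lambda(\Lambda_1-\Lambda_n)\leqslant0.$$
Taking $b=1$, we get in particular $P_{n+1}<P_n$, $P_n'<0$ and $\Omega_n'\leqslant0$.

The first expression in \eqref{Hn} now shows that all entries of $H_n-H_{n+1}$ are positive and that all entries of $\partial_\lambda\big(H_n+\diag(\omega_1,\omega_2)\big)$ are negative. Next, the functions $xI_1(x)$, $I_n(x)$ and $I_1(x)/x$ have positive derivatives on $(0,\infty)$, by \eqref{B:series}. Together with $\Omega_n'\leqslant0$, the second expression in \eqref{Hn} shows that all entries of $\partial_bH_n$ are positive.

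The two claims on derivatives follow from \eqref{dsigma} and the positivity of $\xi$. Finally, if $\zeta$ is the positive unit eigenvector of $H_{n+1}$, then $\sigma_{n+1}=\zeta\cdot H_{n+1}\zeta<\zeta\cdot H_n\zeta\leqslant\sigma_n$.
\end{proof}

\begin{prop}\label{prop:crit}
If $\sigma_\m=0$ and $\partial_\p\sigma_\m\neq0$ at a point $(\lambda,b)$, then an $\m$-fold $\p$-branch exists at this point.
\end{prop}

\begin{proof}
We apply Theorem \ref{thm:CR} to $F$. Its regularity hypotheses hold by Proposition \ref{prop:reg}.

\step{Kernel and range} By Lemma \ref{lem:mono}, $H_n$ is negative definite for $n>\m$, while $\ker H_\m=\mathbb{R}\xi$. By Proposition \ref{prop:lin}, the kernel of $L$ is spanned by $h_0\triangleq E^{-1}\xi\cos(\m\theta)$, and its range has codimension one.

\step{Transversality} Since $H_\m$ is symmetric and $H_\m\xi=0$, the linear form $g\mapsto\xi\cdot\widehat g(\m)$ vanishes on the range of $L$. Its value at $(\partial_\p L)h_0$ is
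$$\xi\cdot\partial_\p(H_\m E)E^{-1}\xi=\xi\cdot(\partial_\p H_\m)\xi=\partial_\p\sigma_\m\neq0.$$
We thus obtain a continuous curve $\big(\p(s),f(s)\big)$ of zeros of $F$, with $f(s)=sh_0+o(s)$ in $X_\m$. For small $s\neq0$, both components of $f(s)$ are non-constant. The boundary curves are then not circles, because an $\m$-fold circle is centered at the origin.

\step{Regularity of the boundary} Put $\Phi(t,\theta)\triangleq\psi_{D(s)}(b^te^{\ii\theta})$, with the parameters taken at $s$. By \eqref{B:small} and the usual estimate for the potential of a bounded density, $\Phi$ is bounded in $C^{1+\alpha}([-1,2]\times\mathbb{R})$ for every $\alpha<1$, uniformly for small $s$. The function $\partial_t\Phi(t_j(\theta),\theta)$ is the double integral in \eqref{dPsi}. By the proof of Proposition \ref{prop:reg}, it depends continuously on $s$ in the uniform norm. At $s=0$ it is a nonzero constant, by \eqref{omega}, so it stays away from zero for small $s$.

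Since $t_j$ is continuous and $\Phi(t_j(\theta),\theta)$ is constant, the implicit function theorem shows that $t_j$ is of class $C^1$, with
$$t_j'(\theta)=-\frac{\partial_\theta\Phi}{\partial_t\Phi}\big(t_j(\theta),\theta\big).$$
Hence $t_j$ is bounded first in $C^1$, and then in $C^{1+\alpha}$ for every $\alpha<1$, uniformly in $s$. By interpolation, $s\mapsto f(s)$ is continuous in each of these spaces. As $\psi_{D(s)}$ is constant on both boundary curves, $D(s)$ is stationary.
\end{proof}

\subsection{Bifurcation with the inner radius}
\begin{proof}[Proof of Theorem \ref{thm:main}-$(i)$]
Fix $\lambda>0$. By \eqref{B:der} and \eqref{B:small}, $0<\lambda K_1(\lambda)<1$, so that $N(\lambda)$ is well defined and at least $2$.

\step{Existence and monotonicity} Let $n\geqslant2$. From \eqref{Hn}, \eqref{B:series} and \eqref{B:large},
\begin{equation}\label{ends}
\lim_{b\to0}H_n=\begin{pmatrix}-\Omega_n(\lambda)&0\\0&\frac12\big(\lambda K_1(\lambda)-1+\frac1n\big)\end{pmatrix},\qquad
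\lim_{b\to1}H_n=P_n(\lambda)\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\end{equation}
The second limit has a positive eigenvalue. The first is negative definite exactly when $n\geqslant N(\lambda)$. For such $n$, since $\partial_b\sigma_n>0$, the function $\sigma_n(\lambda,\cdot)$ has a unique zero $b_{n,\lambda}$ in $(0,1)$. Proposition \ref{prop:crit} gives an $n$-fold $b$-branch there. Moreover $\sigma_{n+1}(\lambda,b_{n,\lambda})<0$, so $b_{n+1,\lambda}>b_{n,\lambda}$.

\step{Asymptotic law} Set $a_1\triangleq\lambda I_0(\lambda)K_1(\lambda)$ and $a_2\triangleq\lambda I_1(\lambda)K_0(\lambda)$. For fixed $x>0$, the formulas \eqref{omega} and \eqref{B:large} give
$$2n\,H_n\Big(\lambda,1-\frac xn\Big)\underset{n\to\infty}{\longrightarrow}\begin{pmatrix}1-2a_1x&e^{-x}\\e^{-x}&1-2a_2x\end{pmatrix}.$$
All entries of the limit are strictly decreasing in $x$. As in Lemma \ref{lem:mono}, so is its largest eigenvalue, which equals $2$ at $x=0$ and tends to $-\infty$ as $x\to\infty$. Let $\beta(\lambda)>0$ be the unique zero of this eigenvalue. If $0<x<\beta(\lambda)<y$, then for large $n$
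$$\sigma_n\Big(\lambda,1-\frac yn\Big)<0<\sigma_n\Big(\lambda,1-\frac xn\Big),\qquad\textnormal{that is,}\qquad x<n(1-b_{n,\lambda})<y.$$
Hence $n(1-b_{n,\lambda})\to\beta(\lambda)$.
\end{proof}

\subsection{Bifurcation with the inverse Rossby radius}
\begin{proof}[Proof of Theorem \ref{thm:main}-$(ii)$]
Fix $b\in(0,1)$ and set $c\triangleq\frac{1-b^2}2$. As $\lambda\to0$, the integrals in \eqref{omega} and the limits \eqref{B:small} give
\begin{equation}\label{om0}
\omega_1\to c,\qquad\omega_2\sim\frac c2\,\lambda^2|\log\lambda|.
\end{equation}
Differentiate these integrals and drop the positive terms coming from the increasing functions $I_0(x)$ and $I_1(x)/x$. We get
\begin{equation}\label{dom0}
\begin{aligned}
\partial_\lambda\omega_1&\geqslant-\lambda K_0(\lambda)\int_b^1rI_0(\lambda r)\,dr\sim-c\,\lambda|\log\lambda|,\\
\partial_\lambda\omega_2&\geqslant\frac{I_1(\lambda b)}{b}\big(K_0(\lambda)-b^2K_0(\lambda b)\big)\sim c\,\lambda|\log\lambda|.
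\end{aligned}
\end{equation}

\step{Existence and monotonicity} For fixed $n\geqslant2$, we have $\sigma_n\geqslant P_n(\lambda b)-\omega_2$, and the right-hand side tends to $\frac1{2n}>0$ as $\lambda\to0$. For fixed $\lambda>0$, by \eqref{B:large}, $\sigma_n\to-\min(\omega_1,\omega_2)<0$ as $n\to\infty$. Therefore, for large $n$, the function $\sigma_n(\cdot,b)$ has a smallest positive zero $\lambda_n=\lambda_{n,b}$, and $\lambda_n\to0$. In particular, $\lambda_n<\lambda_{\max}$ for large $n$. Since $\sigma_{n+1}(\lambda_n,b)<0$, we have $\lambda_{n+1}<\lambda_n$.

\step{Asymptotic law} At $\lambda=\lambda_n$, the equation $H_n\xi=0$ reads
$$\big(\omega_1-P_n(\lambda_n)\big)\xi_1=\Lambda_n\xi_2,\qquad\big(\omega_2-P_n(\lambda_nb)\big)\xi_2=\Lambda_n\xi_1.$$
By \eqref{om0} and \eqref{B:large}, the first equation gives $\xi_1=O(1/n)$, hence $\xi_2\to1$. The second then gives $\omega_2\sim\frac1{2n}$, which means that $c\,\lambda_n^2|\log\lambda_n|\sim\frac1n$. Taking logarithms, we find $|\log\lambda_n|\sim\frac12\log n$. Thus
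$$\lambda_n^2\sim\frac2{c\,n\log n}=\frac4{(1-b^2)\,n\log n}\cdot$$

\step{Transversality} Since $\xi\to(0,1)$, Lemma \ref{lem:mono} and \eqref{dom0} yield
$$\partial_\lambda\sigma_n(\lambda_n,b)\leqslant-\big(c+o(1)\big)\lambda_n|\log\lambda_n|<0$$
for large $n$. We also know that $\partial_b\sigma_n>0$. Proposition \ref{prop:crit} provides both branches, and the proof of Theorem \ref{thm:main} is complete.
\end{proof}

\begin{rem}\label{rem:unique}
Although the theorem does not require it, one can check that no other singular value has been missed.
\begin{enumerate}
\item The Green function of $\phi\mapsto-(r\phi')'+(n^2r^{-2}+\lambda^2)r\phi$ on $(0,\infty)$ is $I_n(\lambda r)K_n(\lambda r')$ for $r\leqslant r'$. Hence, for $\zeta\in\mathbb{R}^2\setminus\{0\}$,
$$\zeta\cdot\big(H_n+\diag(\omega_1,\omega_2)\big)\zeta=\max_\phi\Big\{2\zeta_1\phi(1)+2\zeta_2\phi(b)-\int_0^\infty\Big(\phi'^2+\Big(\frac{n^2}{r^2}+\lambda^2\Big)\phi^2\Big)r\,dr\Big\},$$
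which is strictly decreasing in $n$. As $H_1\zeta=0$ for $\zeta=(1,-b)$, every $H_n$ with $n\geqslant2$ has a negative eigenvalue. So $H_n$ is singular if and only if $\sigma_n=0$. By \eqref{ends}, for fixed $\lambda$, this happens only at $b_{n,\lambda}$ if $n\geqslant N(\lambda)$, and nowhere in $(0,1)$ if $2\leqslant n<N(\lambda)$.
\item Fix $b$. As $x\to\infty$, we have $\Omega_2(x)\sim\frac3{4x^3}$ and $\Lambda_1(x,b)$ decays exponentially \cite[\S9.7]{AS64}. By \eqref{Hn}, $\sigma_n\leqslant\sigma_2<0$ for all $n\geqslant2$ and all $\lambda$ beyond a number depending only on $b$. Also, $\sigma_n\to-\min(\omega_1,\omega_2)$ locally uniformly in $\lambda>0$. So all zeros of $\sigma_n(\cdot,b)$ tend to $0$. The last two steps of the proof apply to any sequence of such zeros, so $\partial_\lambda\sigma_n<0$ at each of them for large $n$. Consequently, $\lambda_{n,b}$ is then the only singular value on the whole half-line $(0,\infty)$. This was expected in the remark following \cite[Prop. 2.5]{BGR26}.
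\end{enumerate}
\end{rem}

\appendix
\section{Formulas for modified Bessel functions}\label{app:Bessel}
The formulas \eqref{B:series}--\eqref{B:Fourier} are standard, see \cite[\S9.6]{AS64} and \cite[pp. 183, 361]{W44}. Below, $x>0$ and $n\geqslant0$ is an integer.

\medskip\noindent\textbf{Series and derivatives.}
\begin{equation}\label{B:series}
I_n(x)=\sum_{k=0}^\infty\frac{(x/2)^{n+2k}}{k!\,(n+k)!},
\end{equation}
\begin{equation}\label{B:der}
(xI_1)'=xI_0,\qquad(xK_1)'=-xK_0,\qquad(x^{-n}I_n)'=x^{-n}I_{n+1}.
\end{equation}
\textbf{Small argument.} As $x\to0$,
\begin{equation}\label{B:small}
K_0(x)\sim|\log x|,\qquad K_0'(x)=-K_1(x)\sim-x^{-1},\qquad K_0''(x)\sim x^{-2}.
\end{equation}
\textbf{Integral representations.} With a constant $c_n>0$,
\begin{equation}\label{B:int}
\begin{gathered}
K_n(x)=\frac12\Big(\frac2x\Big)^n\int_0^\infty e^{-t-\frac{x^2}{4t}}\,t^{n-1}\,dt,\\
I_n(x)=\frac1{2\pi}\int_0^{2\pi}e^{x\cos\eta}\cos(n\eta)\,d\eta=c_nx^n\int_{-1}^1(1-t^2)^{n-\frac12}e^{xt}\,dt.
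\end{gathered}
\end{equation}
\textbf{Addition formula.} For $\lambda>0$ and $b\in(0,1]$, the case $b=1$ following by dominated convergence,
\begin{equation}\label{B:Fourier}
\frac1{2\pi}\int_0^{2\pi}K_0\big(\lambda|1-be^{\ii\eta}|\big)\cos(n\eta)\,d\eta=I_n(\lambda b)K_n(\lambda).
\end{equation}
\textbf{Monotonicity in the order.} By \eqref{B:der}, $I_{n+1}(x)$ is given by the last expression in \eqref{B:int} with an extra factor $t$ in the integrand. Hence
\begin{equation}\label{B:order}
0<I_{n+1}(x)<I_n(x).
\end{equation}
\textbf{Large order.} For $n\geqslant2$, $\lambda>0$ and $b\in(0,1]$,
\begin{equation}\label{B:large}
e^{-\frac{\lambda^2}{4(n-1)}}\leqslant2n\,b^{-n}I_n(\lambda b)K_n(\lambda)\leqslant e^{\frac{\lambda^2}{4n}}.
\end{equation}
Indeed, \eqref{B:series} gives $1\leqslant n!\,(2/x)^nI_n(x)\leqslant e^{x^2/(4n)}$. By \eqref{B:int}, the number $\frac2{(n-1)!}(x/2)^nK_n(x)$ is the average of $e^{-x^2/(4t)}$ for the probability measure $e^{-t}t^{n-1}dt/(n-1)!$. It is at most $1$ and, by Jensen's inequality, at least $e^{-x^2/(4(n-1))}$.

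\section{The Crandall--Rabinowitz theorem}\label{app:CR}
We use the following part of \cite[Thm. 1.7]{CR71}.
\begin{theo}\label{thm:CR}
Let $X,Y$ be Banach spaces, $V$ a neighborhood of $0$ in $X$, and $J$ an open interval containing $\p_0$. Let $F:J\times V\to Y$ satisfy the following conditions.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $F(\p,0)=0$ for all $\p\in J$.
\item The derivatives $\partial_\p F$, $\partial_fF$ and $\partial_\p\partial_fF$ exist and are continuous.
\item The operator $L=\partial_fF(\p_0,0)$ has kernel $\mathbb{R}h_0$ with $h_0\neq0$, and its range has codimension one.
\item The vector $\partial_\p\partial_fF(\p_0,0)h_0$ is not in the range of $L$.
\end{enumerate}
Then there is a continuous curve $s\mapsto\big(\p(s),f(s)\big)$ of zeros of $F$, defined near $s=0$, such that $\p(0)=\p_0$ and $f(s)=sh_0+o(s)$.
\end{theo}

\end{document}
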